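\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\tg}{\mathcal{G}_{\mathrm{tr}}}
\newcommand{\sep}{\mathcal{S}}
\newcommand{\dhop}{d_{\mathrm{hop}}}
\newcommand{\MinIn}{\mathrm{MinIn}}
\newcommand{\MaxOut}{\mathrm{MaxOut}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Note on Reachability Oracles for Transmission Graphs\\ without Clique-Based Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a transmission graph, each of $n$ points in the plane has a radius and sends an arc to
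every other point within that radius. De~Berg [CGT 2023] showed that such a graph has a
reachability oracle with $O(n\sqrt n)$ storage, $O(\sqrt n)$ query time and $O(n\sqrt n)$
construction time. His proof rests on the clique-based separator theorem and on a fast
algorithm for finding such separators.

We give a short proof that needs neither. Among $\lceil\sqrt n\,\rceil$ concentric square
walls we choose one that contains few points, and we place $O(\sqrt n)$ posts along it.
By the triangle inequality, a point whose arc jumps over the wall has a post within its
radius, and the points that have a given post within their radius lie on eight directed paths.
The construction is deterministic, and the only tools used without proof are range trees and
point location in power diagrams. De~Berg's oracles for approximate distance queries and
continuous queries follow from the same construction.
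\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}
%------------------------------------------------------------------------------
Consider $n$ transmitters, modeled as a set $P\subset\Reals^2$ in which every point $p$ comes
with a radius $r(p)>0$. The \emph{transmission graph} $\tg(P)$ has node set $P$, and it has an
arc from $p$ to $q\neq p$ whenever the Euclidean distance $|pq|$ is at most $r(p)$.
We say that $s$ \emph{reaches} $t$ if there is a directed path from $s$ to $t$, possibly
without arcs. The least number of arcs on such a path is the \emph{hop-distance}
$\dhop(s,t)$. A \emph{reachability oracle} is a data structure that decides, for given
$s,t\in P$, whether $s$ reaches $t$. We work on the real RAM and measure storage in words.
\medskip

Planar digraphs have oracles of linear size and constant query time~\cite{HRT15}, but a
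transmission graph may have $\Theta(n^2)$ arcs. The first oracles for transmission graphs, due
to Kaplan~\etal~\cite{KMRS20}, have bounds that depend on the ratio between the largest and the
smallest radius. An and Oh~\cite{AO22} removed this dependence, with $O(n^{5/3})$ storage and
$O(n^{2/3})$ query time. De~Berg~\cite[Theorem~5]{dB23} then obtained $O(n\sqrt n)$ storage and
$O(\sqrt n)$ query time, with a deterministic $O(n\sqrt n)$-time construction. This is the theorem
that we reprove. Very recently An, Kadria, Mulzer and Roditty~\cite{AKMR26} achieved a different
trade-off: constant query time with $O(n^{3/2+\eps})$ storage and $O(n^{15/8})$ expected
construction time, for any fixed $\eps>0$.

The main step in De~Berg's proof is to find a balanced separator that consists of
$O(\sqrt n)$ directed paths. He passes to the intersection graph of the transmission disks and
applies the clique-based separator theorem of De~Berg~\etal~\cite{BBKMZ20}, whose proof divides
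the disks into size classes. To construct this separator quickly, he approximates a smallest
square enclosing a fixed fraction of the disks by means of a weak $\eps$-net. Each clique is then
split into cliques with a common point, and each of those into paths.
An~\etal~\cite{AKMR26} cover the boundaries of their regions by paths and cliques in another
way, using a randomly shifted quadtree and separate arguments for small, medium and large disks.

\paragraph{Our contribution and technique.}
We obtain the paths directly from the transmission graph. The idea is to separate the points
by a wall of positive thickness, and to pay for \emph{all} points in the wall, whatever their
radii. By the pigeonhole principle some wall contains at most $\sqrt n$ points. An arc that
crosses the wall and has no endpoint in it must overshoot the middle of the wall by half
the thickness. This slack forces the disk of its tail to contain one of $O(\sqrt n)$ equally spaced posts.
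No two radii are ever compared, so there are no size classes. There are also no cliques,
enclosing squares, $\eps$-nets or random choices, and the separator is computed by sorting and
scanning. Section~\ref{sec:separators} gives the full argument.

The remaining ingredients are known. We prove them in the form that we need, so that nothing
in the proof of the main theorem (Theorem~\ref{thm:main}) is borrowed from the papers above. Recursion on
separators is a standard way to build oracles~\cite{ACCDSZ96}. Grouping disks with a common
point into paths by means of cones, and testing reachability through a path by comparing two
indices, are ideas of An and Oh~\cite{AO22}. The sparse subgraph used in the preprocessing is
their $\Theta$-graph, which follows the Yao graph of Kaplan~\etal~\cite{KMRS18}, and we compute it
with the same tools as they do. Since we need neither a stretch bound nor the best running time,
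a few lines suffice. We order the cones as in the $\Theta$-graph throughout, so that one lemma
yields both the separator paths and the sparse subgraph.

The separator itself also has precedents. Averaging over concentric boundaries appears
in the work of Smith and Wormald~\cite{SW98}, Chan~\cite{Chan03} and Har-Peled~\cite{HP13}, and
disks are stabbed by grid points in~\cite{BBKMZ20}. A rectangle bounded by coordinate quantiles is
used by Carmi~\etal~\cite{Carmi17} for unit disks. Our use of the triangle inequality is the one
that An~\etal~\cite{AKMR26} apply to two crossing arcs, with a post in the role of the head of the
second arc.

%------------------------------------------------------------------------------
\section{A direct algorithm to construct path separators}
\label{sec:separators}
%------------------------------------------------------------------------------
A \emph{transitive path} is a sequence of distinct points of $P$ in which every point has an arc
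to every later point. A single point is a transitive path. A \emph{path separator} of $\tg(P)$
consists of a partition of $P$ into sets $A$ and $B$ and a collection $\sep$ of transitive paths,
such that every arc between $A$ and $B$, in either direction, has an endpoint on a path of~$\sep$.
The paths may share points, and their points remain in $A\cup B$.

Cover the plane by eight closed $45$-degree cones $\Gamma_1,\ldots,\Gamma_8$ with apex at the
origin, and let $u_i$ be the unit vector along the axis of $\Gamma_i$. For any $x\in\Reals^2$,
let $L_i(x)$ be the list of all points $p\in P\setminus\{x\}$ with
\[
p-x\in\Gamma_i \qquad\text{and}\qquad |px|\leq r(p),
\]
in order of decreasing \emph{height} $\langle p,u_i\rangle$, with ties broken by a fixed
numbering of $P$. Every $p\in P\setminus\{x\}$ with $|px|\leq r(p)$ lies on at least one of these eight lists.

\begin{lemma}\label{lem:cone}
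If $p$ precedes $p'$ in $L_i(x)$, then $|pp'|<|px|\leq r(p)$. In particular, every nonempty list
$L_i(x)$ is a transitive path.
\end{lemma}
\begin{proof}
The line through $p$ perpendicular to $u_i$ cuts off from $x+\Gamma_i$ an isosceles triangle
that has apex $x$, has $p$ on its base, and contains $p'$. Since $2\tan 22.5^\circ<1$, the base is
shorter than the altitude, which is at most $|px|$. Hence the disk with center $p$ and radius
$|px|$ has both ends of the base in its interior. It has $x$ on its boundary, so by convexity
its interior contains every point of the triangle other than $x$.
\end{proof}

We now construct the separator. Assume $n\geq2$, let $k:=\lceil\sqrt n\,\rceil$, and write
$\|\cdot\|$ for the maximum norm.
\medskip

\noindent\emph{Step 1: Choosing the coordinates.}
Let $\ell:=\lceil n/6\rceil$. Let $R$ be the closed axis-parallel rectangle that extends, in each
coordinate, from the $\ell$-th smallest to the $\ell$-th largest value among the points of $P$.
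At most $\ell-1$ points lie strictly beyond each side, so $R$ contains at least
$n-4(\ell-1)>n/3$ points. It contains at least two points (all of them, if $n\leq 6$), so its
longer side has positive length.

By reflecting the input, we may assume that $R$ is at least as wide as it is tall, and that its
closed left half contains at least $n/6$ points. Move the origin to the midpoint of the left side
of $R$, and scale the points and radii so that $R$ has width $2k$. None of this changes the graph.
The left half of $R$ now lies in $[0,k]\times[-k,k]$, and at least $\ell$ points have first
coordinate at least $2k$. Therefore
\begin{equation}\label{eq:balance}
\text{at least $n/6$ points have $\|p\|\leq k$, and at least $n/6$ points have $\|p\|\geq 2k$.}
\end{equation}

\noindent\emph{Step 2: Choosing a wall and placing the posts.}
The $k$ \emph{walls}
\[
W_j:=\{z\in\Reals^2 : j-\tfrac12<\|z\|<j+\tfrac12\},\qquad j=k,\ldots,2k-1,
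\]
are disjoint, so one of them contains at most $n/k\leq k$ points of $P$. Fix such a wall $W_j$, and
let $\sigma:=\{z:\|z\|=j\}$ be the square that runs along its middle. The \emph{posts} are the
$8j$ points of $\sigma$ with integer coordinates. Put
\[
A:=\{p\in P:\|p\|\leq j\}\qquad\text{and}\qquad B:=P\setminus A.
\]
Let $\sep$ consist of a one-point path for each point of $P\cap W_j$, together with the nonempty
lists $L_1(x),\ldots,L_8(x)$ of all posts $x$.

\begin{theorem}\label{thm:separator}
For $n\geq2$, the triple $(A,B,\sep)$ is a path separator of $\tg(P)$ with $|A|,|B|\leq 5n/6$ and
$|\sep|=O(\sqrt n)$. It can be computed in $O(n\sqrt n)$ time.
\end{theorem}
\begin{proof}
The bounds on $|A|$ and $|B|$ follow from~\eqref{eq:balance}. The collection $\sep$ has at most
$k+64j=O(\sqrt n)$ members, and they are transitive paths by Lemma~\ref{lem:cone}.

Let $(p,q)$ be an arc between $A$ and $B$. If $p$ or $q$ lies in $W_j$, then it is a one-point
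path of $\sep$, so suppose that neither does. The segment $pq$ meets $\sigma$ in a point $z$, and
some post $x$ has $|zx|\leq\frac12$. Since $q\notin W_j$, we have $|zq|\geq\|z-q\|\geq\frac12$. Hence
\[
|px|\;\leq\;|pz|+|zx|\;\leq\;|pz|+|zq|\;=\;|pq|\;\leq\;r(p).
\]
Moreover $p\neq x$, because $x\in W_j$. So $p$ lies on one of the lists $L_i(x)$, as required.

To compute the separator, sort $P$ by each coordinate and by each of the eight heights. After that,
one scan of $P$ suffices to count the points in a wall or to extract a list $L_i(x)$, and there are
$O(\sqrt n)$ walls and lists.
\end{proof}

%------------------------------------------------------------------------------
\section{The oracles}
\label{sec:oracles}
%------------------------------------------------------------------------------
The preprocessing performs many graph searches, so we first discard most of the arcs.
Let $H$ be the subgraph of $\tg(P)$ that contains, for each $q\in P$ and each nonempty list
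$L_i(q)$, the arc from the last point of $L_i(q)$ to $q$. Every node of $H$ has in-degree at most eight.

\begin{lemma}\label{lem:sparse}
If $s$ reaches $t$ in $\tg(P)$, then $s$ reaches $t$ in $H$.
\end{lemma}
\begin{proof}
We show that $p$ reaches $q$ in $H$ for every arc $(p,q)$ of $\tg(P)$, by induction on the arcs in
order of length. The point $p$ lies on some list $L_i(q)$. If $p'$ is the last point of this list,
then $(p',q)$ is an arc of $H$. Either $p=p'$, or Lemma~\ref{lem:cone} shows that $(p,p')$ is a
strictly shorter arc of $\tg(P)$, so that $p$ reaches $p'$ in $H$ by induction.
\end{proof}

To compute $H$ we use two standard data structures, both deterministic.
\begin{itemize}
\item \emph{Union of disks}~\cite{IIM85,Kirk83}. A set of $m$ disks can be preprocessed in
  $O(m\log m)$ time and $O(m)$ storage, so that one can test in $O(\log m)$ time whether a query
  point lies in their union. (Locate the point in the power diagram and test the disk of its cell.)
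\item \emph{Range trees}~\cite[Chapter~5]{BCKO08}. Given three linear orders on $P$, one can
  compute in $O(n\log^3n)$ time a family of \emph{canonical subsets} of total size $O(n\log^3 n)$
  with the following property. Any intersection of three intervals, one from each order, is a union
  of $O(\log^3n)$ canonical subsets, which can be found in $O(\log^3n)$ time.
\end{itemize}

\begin{lemma}\label{lem:last}
After $O(n\log^4n)$ preprocessing, and with $O(n\log^3n)$ storage, the last point of $L_i(x)$, if any,
can be found in $O(\log^5n)$ time for any $x\in\Reals^2$ and any $i$. In particular, $H$ can be computed
in $O(n\log^5n)$ time.
\end{lemma}
\begin{proof}
Fix $i$, and let $w,w'$ be the inward normals of the two sides of $\Gamma_i$. A point $p\neq x$ lies
in $x+\Gamma_i$ exactly when
\[
\langle p,w\rangle\geq\langle x,w\rangle,\qquad
\langle p,w'\rangle\geq\langle x,w'\rangle,\qquad
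\langle p,u_i\rangle>\langle x,u_i\rangle ,
\]
and the last condition excludes $p=x$. Build a range tree on the three corresponding orders, the third
being the order used in the lists. For each canonical subset, preprocess the union of the disks with
center $p$ and radius $r(p)$, over its points $p$. We can now test in $O(\log^4n)$ time whether $L_i(x)$
has a point in a given interval of the third order. A binary search with this test finds its last point.
\end{proof}

\paragraph{The basic reachability oracle.}
Split $P$ into $A$ and $B$ by Theorem~\ref{thm:separator}, and split both parts recursively until
only single points remain. The result is a binary tree whose leaves are the points of $P$. Write $P_v$ for
the set of points below a node $v$. For an internal node $v$, write $\sep_v$ for the paths of the
separator of $\tg(P_v)$, which is the subgraph of $\tg(P)$ induced by $P_v$.

\begin{observation}\label{obs:hit}
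Let $\pi$ be a path in $\tg(P)$ from $s$ to $t\neq s$. Then $s$ and $t$ have a common ancestor $v$ such
that $\pi$ lies within $P_v$ and visits a point of some path in $\sep_v$.
\end{observation}
\begin{proof}
Take the lowest node $v$ for which $P_v$ contains all points of $\pi$. Then $\pi$ has an arc between the
two parts of $P_v$, and this arc has an endpoint on a path of $\sep_v$.
\end{proof}

Let $H_v$ be the subgraph of $H$ induced by $P_v$. For each internal node $v$, each path
$L=q_1,\ldots,q_{|L|}$ in $\sep_v$ and each $p\in P_v$, we store
\[
\MinIn_L[p]:=\min\{a: p\text{ reaches }q_a\text{ in }H_v\},\qquad
\MaxOut_L[p]:=\max\{b: q_b\text{ reaches }p\text{ in }H_v\},
\]
where $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. A query with $s=t$ is trivial. For $s\neq t$
we answer \textsc{yes} if and only if
\begin{equation}\label{eq:test}
\MinIn_L[s]\leq\MaxOut_L[t]\quad\text{for some common ancestor $v$ of $s,t$ and some $L\in\sep_v$.}
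\end{equation}

\begin{theorem}\label{thm:main}
The transmission graph of $n$ points in the plane with arbitrary radii has a reachability oracle with
$O(n\sqrt n)$ storage and $O(\sqrt n)$ query time. The oracle can be built deterministically in
$O(n\sqrt n)$ time.
\end{theorem}
\begin{proof}
Suppose that~\eqref{eq:test} holds, with $a=\MinIn_L[s]\leq\MaxOut_L[t]=b$. Then in $\tg(P)$ the point
$s$ reaches $q_a$, which reaches $q_b$ along $L$, which reaches $t$. Conversely, suppose that $s$ reaches
$t\neq s$. By Lemma~\ref{lem:sparse} it does so along a path in $H$. By Observation~\ref{obs:hit}, for some common
ancestor $v$ this path lies in $H_v$ and visits a point $q_c$ of some $L\in\sep_v$. Then
$\MinIn_L[s]\leq c\leq\MaxOut_L[t]$.

Each point stores a record for each of its ancestors $v$, from the root downwards. The record says
which child of $v$ contains the point, and lists the point's $O(\sqrt{|P_v|})$ values for the paths
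of $\sep_v$ in a fixed order. Its records have total size
\begin{equation}\label{eq:sum}
\sum_{h\geq0}O\Big(\sqrt{(5/6)^h\,n}\Big)=O(\sqrt n).
\end{equation}
A query scans the records of $s$ and $t$ in parallel, up to and including the node where the two
points part. This proves the bounds on storage and query time.

For the construction, first compute $H$ in $O(n\log^5n)=O(n\sqrt n)$ time. Consider a node $v$ with
$|P_v|=m$. The graph $H_v$ has at most $8m$ arcs and can be extracted in $O(m)$ time. To compute
$\MaxOut_L$, go through $b=|L|,\ldots,1$. If $q_b$ is still unlabeled, search $H_v$ from $q_b$ without
entering labeled points, and give the label $b$ to all points found. This is correct because after
each search no arc leads from a labeled point to an unlabeled one. It takes $O(m)$ time in total,
because each point is labeled at most once. The values $\MinIn_L$ are found in the same way, with the
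arcs reversed and the indices increasing. Including the time for Theorem~\ref{thm:separator}, the node
$v$ thus costs $O(m\sqrt m)$, which is $O(\sqrt m)$ for each of its points. By~\eqref{eq:sum}, the total
is $O(n\sqrt n)$.
\end{proof}

This completes the proof of the main theorem. The two extensions below follow De~Berg~\cite{dB23}, and
we include them to show that the new separator supports them as well.

\paragraph{An approximate distance oracle.}
Let $0<\eps\leq1$ and $\Lambda:=\{0\}\cup\{(1+\eps)^h:0\leq h\leq\lceil\log_{1+\eps}n\rceil\}$, so that
$|\Lambda|=O(\eps^{-1}\log n)$. Keep each point on at most one path of each collection $\sep_v$, by deleting its other
occurrences. The paths stay transitive and cover the same points. For $L\in\sep_v$, $p\in P_v$ and
$\lambda\in\Lambda$, store
\[
\MinIn_L[p,\lambda]:=\min\{a:\dhop(p,q_a)\leq\lambda\},\qquad
\MaxOut_L[p,\lambda]:=\max\{b:\dhop(q_b,p)\leq\lambda\},
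\]
with distances measured in $\tg(P)$. Set $d^*(s,s):=0$. For $s\neq t$, let $d^*(s,t)$ be the minimum of
$\lambda+\mu+1$ over all paths $L$ at common ancestors of $s,t$ and all $\lambda,\mu\in\Lambda$ with
$\MinIn_L[s,\lambda]\leq\MaxOut_L[t,\mu]$.

\begin{theorem}\label{thm:distance}
If $s$ reaches $t$ then $\dhop(s,t)\leq d^*(s,t)<(1+\eps)\,\dhop(s,t)+1$, and otherwise
$d^*(s,t)=\infty$. The oracle uses $O(\eps^{-1}n\sqrt n\log n)$ storage, returns $d^*(s,t)$ in
$O(\eps^{-1}\sqrt n\log n)$ time, and can be built in $O((n^2+\eps^{-1}n\sqrt n)\log n)$ time.
\end{theorem}
\begin{proof}
Let $s\neq t$. As the paths are transitive, every feasible choice of $L,\lambda,\mu$ gives a walk from
$s$ to $t$ with at most $\lambda+1+\mu$ arcs. So $d^*(s,t)\geq\dhop(s,t)$. Conversely, by
Observation~\ref{obs:hit} a shortest path visits a point $q_c$ of a path $L$ at a common ancestor. Round
$\dhop(s,q_c)$ and $\dhop(q_c,t)$ up to values $\lambda,\mu\in\Lambda$. This choice is feasible. Rounding
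fixes $0$ and multiplies a positive integer by less than $1+\eps$, so $\lambda+\mu<(1+\eps)\,\dhop(s,t)$.

For fixed $L$, the least feasible $\mu$ does not increase as $\lambda$ grows, so one simultaneous scan of the
two tables finds the best pair. Storage and query time are therefore $O(|\Lambda|)$ times those in
Theorem~\ref{thm:main}. For the construction, An and Oh~\cite{AO22} show that after $O(n\log^3n)$
preprocessing a breadth-first search in $\tg(P)$ takes $O(n\log n)$ time. Hence all hop-distances, and their
rounded values, can be found in $O(n^2\log n+|\Lambda|)$ time. The tables for $p$ and $L$ are then filled in
$O(|L|+|\Lambda|)$ time, by recording the extreme index for each rounded distance and taking prefix minima
or maxima. The paths at a node are disjoint, so this sums to $O(n+|\Lambda|\sqrt n)$ per point.
\end{proof}

\paragraph{Extension to continuous queries.}
For a target $t\in\Reals^2\setminus P$, define $\dhop(s,t)$ as the minimum of $\dhop(s,q)+1$ over all
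$q\in P$ with $|qt|\leq r(q)$, and say that $s$ reaches $t$ if this is finite.

\begin{corollary}
The oracles of Theorems~\ref{thm:main} and~\ref{thm:distance} can answer queries with any target
$t\in\Reals^2$ within the same bounds. For such distance queries the additive term $1$ becomes $2$.
\end{corollary}
\begin{proof}
A binary search detects whether $t\in P$, in which case we ask an ordinary query. Otherwise, use
Lemma~\ref{lem:last} to find the set $Q$ of last points of the nonempty lists $L_i(t)$. By
Lemma~\ref{lem:cone}, every $q\in P$ with $|qt|\leq r(q)$ belongs to $Q$ or has an arc to a point of $Q$. So
\[
\dhop(s,t)-1\;\leq\;\min_{q\in Q}\dhop(s,q)\;\leq\;\dhop(s,t).
\]
Thus $s$ reaches $t$ if and only if it reaches one of the at most eight points of $Q$. In that case
$1+\min_{q\in Q}d^*(s,q)$ lies between $\dhop(s,t)$ and $(1+\eps)\,\dhop(s,t)+2$.
\end{proof}

%------------------------------------------------------------------------------
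\section{Concluding remarks}
\label{sec:conclusion}
%------------------------------------------------------------------------------
The wall argument works because an arc requires the disk of its tail to contain the \emph{center} of
another disk, and because the oracle pays the same for every path, however long. It does not replace the
weighted clique-based separators of~\cite{BBKMZ20} in their other applications, nor De~Berg's
$O(n\log n)$-time construction of them for fat objects. His auxiliary structure for continuous queries is
also better than Lemma~\ref{lem:last} by logarithmic factors, although this does not affect the bounds of
the oracles.

The proof of Theorem~\ref{thm:main} uses geometric data structures only to compute $H$, and there it has time
to spare. It would be pleasant to compute a subgraph of bounded in-degree with the same reachability in
$O(n\sqrt n)$ time by sorting and scanning alone.

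\end{document}
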